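\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\ttimes}{\mathbin{\ooalign{$\times$\cr\kern.2ex\raise.2ex\hbox{$\times$}}}}
\newcommand{\timess}{\mathbin{\ooalign{\kern.2ex$\times$\cr\raise.2ex\hbox{$\times$}}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Pol}{\mathcal O}

\begin{document}
\title[Interpolating products: a short proof]{Interpolating products of compact matrix quantum groups: a short proof}
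\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromada and Weber constructed a family of quantum groups between the free product $G*H$ and the tensor product $G\times H$ and related the strictness of the inclusions among them to the degrees of reflection of $G$ and $H$. We prove their theorem by three short matrix computations, without partition calculus, Tannaka--Krein duality or the geometry of triangle groups. The argument also avoids a step of the original proof to which we give a counterexample.
\end{abstract}

\maketitle
\section*{Introduction}

Compact matrix quantum groups were introduced by Woronowicz \cite{Wor87}. Wang gave two ways of combining a pair $G$, $H$ of them. In the free product $G*H$ \cite{Wan95a}, no relation links the algebras $C(G)$ and $C(H)$, while in the tensor product $G\times H$ \cite{Wan95b}, they commute. By imposing weaker forms of commutativity, Gromada and Weber \cite{GW22} obtained intermediate products $G\ttimes H$, $G\timess H$, $G\times_0H$ and $G\times_{2k}H$ for $k\in\N=\{1,2,\dots\}$; see Definition \ref{D.prods}. This leads to the following question.
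\begin{quote}
How are these products ordered, and when do they differ?
\end{quote}

The answer is the main theorem of \cite{GW22} on these products, namely Theorem~B, or Theorem~5.5, of that article. It involves the \emph{degree of reflection}, a number that originates in the work of Tarrago and Weber on partitions \cite{TW18}. In Section \ref{sec.proof}, we give a simpler proof of this theorem, in the following slightly more precise form. The other two theorems announced in \cite{GW22} concern partitions with extra singletons and are not our subject.

\begin{mainthm}[Theorem \ref{T.main}]
\label{T.A}
Let $G$ and $H$ be compact matrix quantum groups with degrees of reflection $m$ and $n$. All the above products are compact matrix quantum groups, and for $k,l\in\N$ with $l\mid k$,
$$G*H\supset\begin{matrix}G\ttimes H\\G\timess H\end{matrix}\supset G\times_0H\supset G\times_{2k}H\supset G\times_{2l}H\supset G\times_2H=G\times H.$$
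If $m\neq1$ and $n\neq1$, then $G\times_0H,G\times_2H,G\times_4H,\dots$ are pairwise distinct. Otherwise, $G\times_{2k}H=G\times H$ for all $k\in\N$. In particular, for $1<l<k$, the last three inclusions are all strict if and only if $m\neq1$ and $n\neq1$.
\end{mainthm}

The restriction $1<l<k$, which is tacit in \cite{GW22}, only excludes the cases where two terms of the chain have the same definition.

The only earlier proof known to us is the original one, which uses a different theory for each of its three parts. The inclusion $G\times_0H\supset G\times_{2k}H$ comes from a calculus of partitions with four colors. The case $m=1$ rests on a categorical description of the degree of reflection, obtained from Tannaka--Krein duality. Strictness is sketched by means of the actions of von Dyck groups on Euclidean and non-Euclidean planes, with $m=n=2$ treated separately.

We need none of these tools. The idea is to regard the fundamental representations $u$ and $v$ as two invertible elements of a single matrix algebra and to work with their ordinary powers instead of tensor powers. A cancellation shows that, in $G\times_{2k}H$, the matrix $v$ commutes with $u^jtu^{-j}$ for every complex matrix $t$ of the size of $u$ and every $j\in\Z$ (Lemma \ref{L.comm}). The values $j=\pm1$ give the inclusion. All values of $j$ together settle the case $m=1$, straight from the definition of the degree of reflection (Lemma \ref{L.one}). Strictness follows in all cases from one identity for $2\times2$ matrices (Lemma \ref{L.matrices}).

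Several ingredients are borrowed. The reduction of strictness to duals of cyclic groups, and the idea of using triangle groups there, are from \cite{GW22}. Choosing two triangular matrices and adjusting the trace of their product is a classical way to represent triangle groups; see \cite{BMS87} and \cite[Theorem 1.64]{Mil}. The adjoint action in Lemma \ref{L.one} is a standard construction for Hopf algebras \cite{Mon93}.

Section \ref{sec.zero} is a complement, which is not needed for Theorem \ref{T.A}. For $m=1$, the proof in \cite{GW22} asserts that even $G\ttimes H$ equals $G\times H$. Example \ref{E.S4} shows that this is false: the inclusion $G\times_0H\supset G\times_{2k}H$ can be strict although $m=1$. The equivalence in the theorem therefore holds for the three inclusions jointly, and for each of the last two, but not for the first one alone. For that inclusion, the correct criterion is as follows.

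\begin{mainthm}[Theorem \ref{T.zero}]
\label{T.B}
Let $B_G$ be the subalgebra of the polynomial algebra $\Pol(G)$ generated by all $ab^*$ and $a^*b$, where $a,b$ are entries of the fundamental representation. For $k\in\N$, the inclusion $G\times_0H\supset G\times_{2k}H$ is strict if and only if $B_G\neq\Pol(G)$ and $B_H\neq\Pol(H)$.
\end{mainthm}

\section{Preliminaries}

This section fixes the notation and recalls the definitions of \cite{GW22}. For the general facts on quantum groups, see \cite{Wor87} or \cite[Chapter 1]{NT13}.

\subsection{Compact matrix quantum groups}

A \emph{compact matrix quantum group} $G=(C(G),u)$ consists of a unital C*-algebra and a matrix $u\in M_N(C(G))$ whose entries generate it, such that $u$ and its transpose are invertible and $\Delta(u_{pq})=\sum_ru_{pr}\otimes u_{rq}$ defines a $*$-homomorphism $C(G)\to C(G)\otimes_{\min}C(G)$. Any square matrix over $C(G)$ on which $\Delta$ acts by this formula is called a \emph{representation}. We write $G\supset G'$ if there is a $*$-homomorphism $C(G)\to C(G')$ taking one fundamental representation to the other.

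The entries of $u$ generate a Hopf $*$-algebra $\Pol(G)$, whose antipode satisfies $S(u_{pq})=(u^{-1})_{pq}$. As usual in this context, $C(G)$ is taken to be the universal C*-completion of $\Pol(G)$. This convention is implicit in \cite{GW22} and explicit in \cite{Gro20}.

Throughout, $G=(C(G),u)$ and $H=(C(H),v)$ are compact matrix quantum groups, with $u$ of size $N$ and $v$ of size $M$. We assume that $u$ and $v$ are unitary. This can be achieved by conjugating them by invertible complex matrices, which affects neither of the two definitions below.

\subsection{The degree of reflection}

Let $I_G\subset\Pol(G)$ be the $*$-ideal generated by the elements $u_{pq}$ and $u_{pp}-u_{qq}$ for $p\neq q$. Modulo $I_G$, we have $u=z1_N$ for a unitary $z$. The comultiplication and the counit pass to the quotient, where $z$ is group-like. Distinct group-like elements are linearly independent, so
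$$\Pol(G)/I_G=\C[\Z_m]$$
for a unique $m\ge0$, where $\Z_m$ is generated by $z$ and $\Z_0:=\Z$.

\begin{defn}[{\cite[Definition 5.1]{GW22}}]
The number $m$ is the \emph{degree of reflection} of $G$.
\end{defn}

Thus, $u\mapsto z1_N$ defines a $*$-homomorphism $C(G)\to C^*(\Z_m)$, and $m=1$ means that $u_{11}-1\in I_G$. The degree of reflection of $H$ is denoted by $n$.

\subsection{The interpolating products}

The quantum groups $G*H$ and $G\times H$ have the algebras $C(G)*_\C C(H)$ and $C(G)\otimes_{\max}C(H)$, respectively, and the fundamental representation $u\oplus v$.

\begin{defn}[{\cite[Definition 5.4]{GW22}}]
\label{D.prods}
The following products are given by the quotients of $C(G*H)$ by the indicated relations, where $a,b,a_i$ run through the entries of $u$ and $x,y,x_i$ through those of $v$:
\begin{align}
G\ttimes H&:\qquad ab^*x=xab^*,\quad a^*bx=xa^*b,\label{eq.left}\\
G\timess H&:\qquad ax^*y=x^*ya,\quad axy^*=xy^*a,\label{eq.right}\\
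G\times_{2k}H&:\qquad a_1x_1\cdots a_kx_k=x_1a_1\cdots x_ka_k\qquad(k\in\N).\label{eq.k}
\end{align}
For $G\times_0H$, both \eqref{eq.left} and \eqref{eq.right} are imposed.
\end{defn}

Exchanging $G$ and $H$ swaps \eqref{eq.left} with \eqref{eq.right} and preserves \eqref{eq.k}.

\section{Comparison of the products}
\label{sec.proof}

\subsection{A commutation lemma}

Given a unital algebra $A$, we embed both $M_N(A)$ and $M_M(A)$ in $M_N(\C)\otimes M_M(\C)\otimes A$. For $w\in M_N(A)$ and $w'\in M_M(A)$, the entries of $ww'$ and $w'w$ in position $((p,r),(q,s))$ are then $w_{pq}w'_{rs}$ and $w'_{rs}w_{pq}$. In particular, $w$ and $w'$ commute if and only if every entry of $w$ commutes with every entry of $w'$.

\begin{lem}
\label{L.comm}
Let $k\in\N$. Over $A=C(G\times_{2k}H)$, the matrix $v$ commutes with $u^jtu^{-j}$ for all $t\in M_N(\C)$ and $j\in\Z$.
\end{lem}
\begin{proof}
Put $X:=uv$ and $Y:=vu$. Relations \eqref{eq.k} say that any product of $k$ entries of $X$ equals the product of the corresponding entries of $Y$. Since $t$ has complex entries, it follows that
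$$X^jtX^{k-j}=Y^jtY^{k-j},\qquad 0\le j\le k.$$
The case $t=1$ gives $X^k=Y^k$. Cancelling this factor, we obtain
$$t_j:=X^jtX^{-j}=Y^jtY^{-j}$$
for $0\le j\le k$, and conjugation by powers of $X^k=Y^k$ extends this to all $j\in\Z$. As $vXv^{-1}=Y$ and $vtv^{-1}=t$, the equality says that $v$ commutes with $t_j$. Hence $t_{j+1}=uvt_jv^{-1}u^{-1}=ut_ju^{-1}$ for all $j$, so $t_j=u^jtu^{-j}$.
\end{proof}

\subsection{Degree of reflection one}

\begin{lem}
\label{L.one}
Suppose $m=1$ and let $A$ be a quotient of $C(G*H)$. If $y\in A$ commutes with the entries of $u^jtu^{-j}$ for all $t\in M_N(\C)$ and $j\in\Z$, then $y$ commutes with the entries of $u$.
\end{lem}
\begin{proof}
Identify $A$ with $A1_N\subset M_N(A)$, which is the commutant of $M_N(\C)$. The elements $y$ satisfying the hypothesis then form the commutant $E$ of the set $\bigcup_{j\in\Z}u^jM_N(\C)u^{-j}$ in $M_N(A)$. Conjugation by $u$ maps this set onto itself, so $\sigma(y):=uyu^{-1}$ is a bijection of $E\subset A$. We have to show that $\sigma$ is the identity.

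Make $A$ a left $\Pol(G)$-module by the adjoint action $f\triangleright y:=\sum f_{(1)}\,y\,S(f_{(2)})$, where $\Delta(f)=\sum f_{(1)}\otimes f_{(2)}$. For $y\in E$, we have
$$u_{pq}\triangleright y=(uyu^{-1})_{pq}=\delta_{pq}\,\sigma(y),\qquad
u_{pq}^*\triangleright\sigma(y)=\sum_r(u_{rq}^*u_{rp})\triangleright y=\delta_{pq}\,y.$$
So $E$ is a submodule, and it is annihilated by the generators of $I_G$ and their adjoints, hence by $I_G$. Since $u_{11}-1\in I_G$, we conclude that $\sigma(y)=u_{11}\triangleright y=y$.
\end{proof}

\subsection{Degrees of reflection different from one}

\begin{lem}
\label{L.matrices}
Suppose $m,n\neq1$ and $k\ge2$. There are $g,h\in GL_2(\C)$ with $g^m=h^n=1$ such that, for $l\in\N$, we have $(gh)^l=(hg)^l$ if and only if $k\mid l$.
\end{lem}
\begin{proof}
Choose $\alpha,\beta\in\C\setminus\{0,1\}$ with $\alpha^m=\beta^n=1$, and then $\lambda,\mu$ with $\lambda\mu=\alpha\beta$ and $\lambda/\mu=e^{2\pi i/k}$. Put
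$$g:=\begin{pmatrix}\alpha&1\\0&1\end{pmatrix},\qquad h:=\begin{pmatrix}1&0\\\lambda+\mu-\alpha-\beta&\beta\end{pmatrix}.$$
Each of these matrices has distinct eigenvalues, so $g^m=h^n=1$. Both $gh$ and $hg$ have trace $\lambda+\mu$ and determinant $\lambda\mu$, so both are annihilated by the polynomial $(T-\lambda)(T-\mu)$. Reducing $T^l$ modulo this polynomial gives
$$(gh)^l-(hg)^l=\frac{\lambda^l-\mu^l}{\lambda-\mu}\,(gh-hg).$$
The upper right entry of $gh-hg$ is $\beta-1\neq0$, and $\lambda^l=\mu^l$ exactly when $k\mid l$.
\end{proof}

\subsection{The theorem of Gromada and Weber}

\begin{thm}
\label{T.main}
The products of Definition \ref{D.prods} are compact matrix quantum groups, and for $k,l\in\N$ with $l\mid k$,
$$G*H\supset\begin{matrix}G\ttimes H\\G\timess H\end{matrix}\supset G\times_0H\supset G\times_{2k}H\supset G\times_{2l}H\supset G\times_2H=G\times H.$$
Moreover, the following hold.
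\begin{enumerate}
\item If $m=1$ or $n=1$, then $G\times_{2k}H=G\times H$ for all $k\in\N$.
\item If $m,n\neq1$, then $G\times_0H,G\times_2H,G\times_4H,\dots$ are pairwise distinct.
\end{enumerate}
In particular, for $1<l<k$, the last three inclusions are all strict if and only if $m\neq1$ and $n\neq1$.
\end{thm}
\begin{proof}
Each family of relations in Definition \ref{D.prods} has the form $R_{pq}=R'_{pq}$ for two representations $R,R'$ of $G*H$, where $p$ collects the row indices of the letters and $q$ their column indices. The elements $\Delta(R_{pq})=\sum_rR_{pr}\otimes R_{rq}$ and $\Delta(R'_{pq})=\sum_rR'_{pr}\otimes R'_{rq}$ agree in the tensor square of the quotient. So $\Delta$ descends and the products are quantum groups.

For $k=1$, Relations \eqref{eq.k} say that $u$ commutes with $v$, hence also with $v^*=v^{-1}$. Thus $G\times_2H=G\times H$. If $l\mid k$, each relation \eqref{eq.k} is a product of $k/l$ relations of $G\times_{2l}H$, so $G\times_{2k}H\supset G\times_{2l}H$. For a matrix unit $t=e_{pq}$, we have
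$$(utu^{-1})_{rs}=u_{rp}u_{sq}^*,\qquad(u^{-1}tu)_{rs}=u_{pr}^*u_{qs}.$$
By Lemma \ref{L.comm}, Relations \eqref{eq.k} therefore imply \eqref{eq.left}, and by symmetry also \eqref{eq.right}. So $G\times_0H\supset G\times_{2k}H$. The other inclusions hold by definition.

(1) By symmetry, assume $m=1$. By Lemmas \ref{L.comm} and \ref{L.one}, the entries of $v$ commute with those of $u$ in $C(G\times_{2k}H)$. Hence $G\times_{2k}H=G\times_2H$.

(2) Let $k>l\ge1$ be arbitrary. Take $g,h$ from Lemma \ref{L.matrices} and let $\Gamma$ be the group they generate, regarded as a discrete group. Since $g^m=h^n=1$, there is a $*$-homomorphism
$$C(G*H)\to C^*(\Z_m)*_\C C^*(\Z_n)\to C^*(\Gamma),\qquad u\mapsto g1_N,\quad v\mapsto h1_M.$$
The images satisfy the relations of $G\times_{2k}H$ because $(gh)^k=(hg)^k$. They violate those of $G\times_{2l}H$ because $(gh)^l\neq(hg)^l$. Hence $G\times_{2l}H$ does not contain $G\times_{2k}H$, and so it equals neither $G\times_{2k}H$ nor $G\times_0H$.
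\end{proof}

\section{\texorpdfstring{The product $G\times_0H$}{The product with index zero}}
\label{sec.zero}

In this section, we show that Theorem \ref{T.main}(1) does not extend to $G\times_0H$, and we determine when this product differs from $G\times_{2k}H$.

\subsection{A counterexample}

\begin{ex}
\label{E.S4}
Consider the generators $c=(1\,2\,3\,4)$ and $s=(1\,2)$ of $S_4$, and let $G=(C^*(S_4),u)$ with $u=\operatorname{diag}(c,cs)$. The relation $u_{11}=u_{22}$ reads $s=1$. The normal closure of $s$ is $S_4$, so $m=1$. Let $H=\hat\Z_2$, with $v$ the generator of $\Z_2$.

Map $C(G*H)$ to $C^*(S_5)$ by the inclusion $S_4\subset S_5$ and by $v\mapsto(4\,5)$. The non-zero elements of the form $a^*b$ or $ab^*$ are $1$, $s=(1\,2)$ and $csc^{-1}=(2\,3)$. They commute with $(4\,5)$, so Relations \eqref{eq.left} hold in the image. Relations \eqref{eq.right} are trivial, since $v$ has size one. However, $c$ does not commute with $(4\,5)$. Together with Theorem \ref{T.main}(1), this gives
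$$G\ttimes H=G\times_0H\supsetneq G\times_{2k}H=G\times H\qquad\text{for all }k\in\N.$$
\end{ex}

\begin{rem}
The proof of \cite[Theorem 5.5]{GW22} takes Relations \eqref{eq.left} to imply that the entries of $v$ commute with every monomial of degree zero, that is, with equally many factors $u_{pq}$ and $u_{pq}^*$. In the example, the monomial $u_{11}u_{22}u_{11}^*u_{11}^*=(3\,4)$ does not commute with $(4\,5)$. The point is that the elements $ab^*$ and $a^*b$ need not generate all monomials of degree zero. For free unitary quantum groups, this can also be read off from the classification of their dual quantum subgroups by Freslon and Weber \cite{FW24}; see also \cite{HK24}. This is why we use all exponents $j$ in Lemma \ref{L.one}, and not only $j=\pm1$.
\end{rem}

\subsection{The exact criterion}

Let $B_G\subset\Pol(G)$ be the unital $*$-subalgebra generated by all $ab^*$ and $a^*b$, with $a,b$ entries of $u$, and define $B_H\subset\Pol(H)$ in the same way.

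Here, and only here, we use Peter--Weyl theory \cite{Wor87,NT13}, in the following form. Invertible representations are equivalent to direct sums of irreducible ones, whose coefficients span $\Pol(G)$. The algebra $\Pol(G)$ embeds in the GNS space $L^2(G)$ of the Haar state, and in this space the coefficients of inequivalent irreducible representations are orthogonal.

\begin{prop}
\label{P.zero}
We have $G\times_0H=G\times H$ if and only if $B_G=\Pol(G)$ or $B_H=\Pol(H)$.
\end{prop}
\begin{proof}
The relations of $G\times_0H$ say that $B_G$ commutes with $\Pol(H)$ and that $B_H$ commutes with $\Pol(G)$. So the condition is sufficient.

Suppose that both subalgebras are proper. The algebra $B_G$ is spanned by the coefficients of those irreducible representations that occur in tensor products of copies of $u\otimes\bar u$ and $\bar u\otimes u$, where $\bar u=(u_{pq}^*)$. Any other irreducible representation provides a non-zero $f\in\Pol(G)$ orthogonal to $B_G$. Likewise, choose a non-zero $f'\in\Pol(H)$ orthogonal to $B_H$.

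Let $P$ be the projection of $L^2(G)\otimes L^2(H)$ onto the closure of $B_G\otimes B_H$ (the Jones projection). The self-adjoint unitary $W:=1-2P$ commutes with left multiplication by the $*$-algebra $B_G\otimes B_H$. Consequently, the $*$-representation $\pi$ of $C(G*H)$ given by
$$\pi(a):=a\otimes1,\qquad\pi(x):=W(1\otimes x)W,\qquad a\in C(G),\ x\in C(H),$$
factors through $C(G\times_0H)$. Now $W$ negates the vector $\Omega:=1\otimes1$ and fixes the vectors $f\otimes1$, $1\otimes f'$ and $f\otimes f'$. Hence
$$\pi(f)\pi(f')\Omega=-f\otimes f',\qquad\pi(f')\pi(f)\Omega=f\otimes f',$$
so $f$ and $f'$ do not commute in $C(G\times_0H)$.
\end{proof}

\begin{thm}
\label{T.zero}
For $k\in\N$, the inclusion $G\times_0H\supset G\times_{2k}H$ is strict if and only if $B_G\neq\Pol(G)$ and $B_H\neq\Pol(H)$.
\end{thm}
\begin{proof}
If $G\times_0H=G\times_{2k}H$, then $m=1$ or $n=1$ by Theorem \ref{T.main}(2), and so $G\times_0H=G\times H$ by Theorem \ref{T.main}(1). Conversely, if $G\times_0H=G\times H$, then the intermediate product $G\times_{2k}H$ equals both. The claim now follows from Proposition \ref{P.zero}.
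\end{proof}

\end{document}
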